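\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the TBA quantization conditions\\ for the Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}
{\small
We give a short proof of the theorem of Kozlowski and Teschner that puts the quantization conditions of the closed Toda chain in the Nekrasov--Shatashvili form. One application of the Schwarz reflection principle leads from the nonlinear integral equation to the Baxter equation, and also back. No infinite determinant is needed. The proof is valid at every coupling. We also show that the solutions of the quantization conditions are real and label the whole spectrum.}
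\end{quote}

\section{Introduction}

The closed Toda chain consists of $N\ge1$ quantum particles with Hamiltonian
\begin{equation}
{\bf H}=\sum_{k=1}^N\frac{{\bf p}_k^2}{2}+(\kappa g^2)^{\hbar}e^{{\bf x}_N-{\bf x}_1}+g^{2\hbar}\sum_{k=2}^Ne^{{\bf x}_{k-1}-{\bf x}_k},\qquad \hbar,g,\kappa>0 .
\end{equation}
Its quantization conditions go back to Gutzwiller \cite{Gu}, who treated small $N$ in 1980--81. Sklyanin \cite{Sk} reduced the spectral problem to the Baxter equation in 1985, and Pasquier and Gaudin \cite{PG} obtained the same equation from a $Q$-operator. Kharchev and Lebedev \cite{KL} then built eigenfunctions from its solutions, and An \cite{An} proved that all eigenfunctions arise in this way.

In 2009 Nekrasov and Shatashvili \cite{NS} predicted a form of the quantization conditions based on a nonlinear integral equation (NLIE) of thermodynamic Bethe ansatz (TBA) type. Its derivation from the Baxter equation is the main theorem of Kozlowski and Teschner \cite[Theorem 1]{KT}. They estimate Gutzwiller's half-infinite determinants, factorize the Hill determinant, and locate zeros by deforming the coupling. This produces a solution of the NLIE. They then continue that solution to the whole plane, follow its poles, and check that these cancel in the Baxter equation. The later treatments known to us keep this plan. It is reviewed in \cite{BRT}, adapted to the $q$-Toda chain in \cite{BKP}, and adapted to Heun's equation in \cite{BBRT}, where continued fractions and Riccati equations take the place of the determinants.

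The purpose of this note is to prove the theorem without these steps. We solve the NLIE directly, at any coupling, by iterating below an explicit barrier. We then observe that the NLIE is precisely the condition that allows the eigenvalue of the transfer matrix to be reflected across the real axis. The solution of the NLIE is never continued beyond a strip, and there are no poles to follow.

The same reflection, read backwards, shows that no eigenvalue is missed. In \cite{KT} this rests on the assertion that every real monic polynomial with roots in a certain strip comes from the NLIE. That assertion fails at strong coupling, so we prove completeness by a different argument. It also shows that the quantization conditions have only real solutions, which is stated in \cite{KL} following \cite{Gu}, and is listed as open in \cite[Remark 1]{KT}.

Several ingredients are borrowed. The functions $v$ and $Q$ below, and the Liouville argument for Wronskians, are those of \cite{KT}. So is the uniqueness argument for the NLIE, credited there to \cite{FKS}. The form of the entire solution is due to \cite{Gu,PG}, and monotone iteration of TBA equations goes back to \cite{YY}. The completeness proof uses an inequality of de Bruijn \cite{dB}, and a variant on the circle of Schoenberg's idea \cite{Sch} that the reciprocal of an entire function with real zeros is the transform of a positive density. All of these arguments are written out. As far as we know, the barrier, the reflection lemma and the completeness proof are new.

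Section \ref{sec:Bax} sets up the spectral problem, and Section \ref{sec:QC} describes the results and the idea of the proof. Appendix \ref{app:NLIE} solves the NLIE, and Appendix \ref{app:QC} proves the theorem of \cite{KT}. Appendix \ref{app:compl} proves completeness. Appendix \ref{app:ex}, which the proofs do not use, contains two examples that explain the formulation.

\section{The Baxter equation of the Toda chain}\label{sec:Bax}

\subsection{Separation of variables}

By \cite{Sk,PG,KL,An}, the eigenvalues ${\bf t}$ of the transfer matrix are described by the equation
\begin{equation}\label{Bax0}
{\bf t}(\la)q(\la)=i^Ng^{N\hbar}q(\la+i\hbar)+\kappa^\hbar(-i)^Ng^{N\hbar}q(\la-i\hbar)
\end{equation}
together with two conditions.
\begin{itemize}
\item[(i)] ${\bf t}$ is a monic polynomial of degree $N$ with real coefficients.
\item[(ii)] $q\not\equiv0$ is entire, and $q(\la)=O\big(e^{-\frac{N\pi}{2\hbar}|\Re\la|}\,|\la|^{\frac N{2\hbar}(2|\Im\la|-\hbar)}\big)$ as $\Re\la\to\pm\infty$, uniformly for $|\Im\la|\le\hbar$.
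\end{itemize}
As in \cite{KT}, this is the problem to be solved. The uniformity in (ii) is written there for $|\Im\la|\le\hbar/2$. The proof there, however, bounds both $q(\la)$ and $q(\la+i\hbar)$ over a full period, and so uses a strip of width $2\hbar$. Appendix \ref{app:strip} shows that the theorem would be false if the bound were imposed on the narrower strip alone.

\subsection{Normalization and notation}

Put
\[
t(\la)=\hbar^{-N}{\bf t}(\hbar\la),\qquad y(\la)=\kappa^{i\hbar\la/2}e^{N\pi\la/2}q(\hbar\la),\qquad \La=\hbar^{-N}(\kappa g^{2N})^{\hbar/2}.
\]
Then \eqref{Bax0} and the bound in (ii) become
\begin{gather}
t(\la)\,y(\la)=\La\big(y(\la+i)+y(\la-i)\big),\label{Bax}\\
y(x+is)=O\big(e^{\frac{N\pi}2(x-|x|)}|x|^{N(|s|-1/2)}\big),\qquad x\to\pm\infty .\label{decay}
\end{gather}
By \eqref{Bax}, the bound spreads from $|s|\le1$ to any bounded range of $s$. We call an entire solution $y\not\equiv0$ with this bound \emph{physical}. A real monic polynomial $t$ of degree $N$ is an \emph{eigenvalue} if it has a physical solution. The roots of $t$ are denoted by $\tau_1,\dots,\tau_N$.

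We write $f^*(\la)=\overline{f(\bar\la)}$ and call $f$ \emph{real} if $f=f^*$. We set
\[
\Pi=\{\Im\la\ge-\tfrac12\},\qquad \Sigma=\{|\Im\la|\le\tfrac12\}.
\]
Holomorphy on a closed set means holomorphy near it. The Wronskian
\[
W[f_1,f_2](\la)=f_1(\la-i)f_2(\la)-f_1(\la)f_2(\la-i)
\]
of two solutions of \eqref{Bax} has period $i$.

\section{Quantization conditions}\label{sec:QC}

\subsection{Formulation by a nonlinear integral equation}

Call an unordered tuple $\de=(\de_1,\dots,\de_N)$ \emph{admissible} if $\vt(\la)=\prod_k(\la-\de_k)$ is real and $|\Im\de_k|<\frac12$ for all $k$. With $K(x)=1/\pi(1+x^2)$, the NLIE is the following equation on $\R$:
\begin{equation}\label{NLIE}
\ln Y=K*\phi,\qquad \phi(\mu)=\ln\Big(1+\frac{\La^2\,Y(\mu)}{|\vt(\mu+i/2)|^2}\Big).
\end{equation}
It has exactly one solution with $\ln Y$ real and bounded (Proposition \ref{prop:NLIE}). From this solution we form
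\begin{align}
v(\la)&=\exp\Big(\frac i{2\pi}\int_\R\frac{\phi(\mu)\,\dd\mu}{\la-\mu+i/2}\Big),&&\Im\la>-\tfrac12,\label{v}\\
r(\la)&=\frac{\La\,v(\la+i)}{\vt(\la+i)\,v(\la)},&&\la\in\Pi,\label{r}\\
t_\de(\la)&=\La\,r(\la)+\frac{\La}{r(\la-i)},&&\Im\la\ge\tfrac12,\label{t}
\end{align}
where $v$ is extended to $\Pi$ by Lemma \ref{lem:v}. The function $t_\de$ turns out to be a real monic polynomial of degree $N$ (Proposition \ref{prop:t}). For $|\Im\la|<\frac12$ let
\begin{multline}\label{Theta}
\Theta(\la)=-2\la\ln\La-i\sum_{j=1}^N\ln\frac{\Gamma(1+i(\la-\de_j))}{\Gamma(1-i(\la-\de_j))}\\
+\int_\R\frac{\dd\mu}{2\pi}\Big\{\frac1{\la-\mu+i/2}+\frac1{\la-\mu-i/2}\Big\}\phi(\mu).
\end{multline}
The \emph{quantization conditions} require that, for some $\zeta$ with $|\zeta|=1$ and some $n_k\in\Z$,
\begin{equation}\label{QC}
2\pi n_k=\Theta(\de_k)+i\ln\zeta,\qquad k=1,\dots,N.
\end{equation}
If some $\de_k$ coincide, we read them with multiplicity: $(e^{i\Theta}-\zeta)/\vt$ must have no pole. These are the conditions of \cite{KT} in our units.\footnote{The coefficient of $\de_k\ln\hbar$ is printed in \cite{KT} as $N/\hbar$. The functions $Q_\de^\pm$ defined there give $2N/\hbar$, in agreement with \eqref{Theta}.}

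Theorem \ref{thm:main}, the theorem of \cite{KT}, says that $t_\de$ has a physical solution if and only if \eqref{QC} holds, and that this solution is unique up to a factor. Theorem \ref{thm:compl} says that every eigenvalue is of the form $t_\de$, with real and distinct $\de_k$.

\subsection{Passing between the NLIE and the Baxter equation}

Equation \eqref{t} is the Baxter equation, written for the ratio $r(\la)=Q(\la+i)/Q(\la)$ of a solution $Q$. The NLIE is the boundary condition
\begin{equation}\label{bdry}
|v|^2\,(1-|r|^2)=1\qquad\text{on }\partial\Pi .
\end{equation}
On the line $\Im\la=\frac12$ the two combine into
\begin{equation}\label{key}
\vt=v\,v^*\,\big(t-\La r-\La r^*\big).
\end{equation}
Both $vv^*$ and $r+r^*$ are real and holomorphic in $\Sigma$. So if one of $\vt$ and $t$ is a real polynomial, the other can be reflected across $\R$, and is a polynomial too. Going from $\vt$ to $t$ gives Theorem \ref{thm:main}. Going from $t$ to $\vt$ gives Theorem \ref{thm:compl}, once a suitable $r$ has been built from a physical solution.

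\appendix

\section{Solution of the nonlinear integral equation}\label{app:NLIE}

\begin{lem}\label{lem:v}
Let $\phi$ be real on $\R$, and holomorphic and $O(\mu^{-2})$ in a strip $|\Im\mu|\le\eta$. Then the function \eqref{v} extends to a zero-free holomorphic function on $\Pi$ that tends to $1$ at infinity. For $x\in\R$,
\begin{equation}\label{modv}
|v(x-i/2)|^2=e^{\phi(x)},\qquad |v(x+i/2)|^2=e^{(K*\phi)(x)}.
\end{equation}
\end{lem}

\begin{proof}
Move the contour to $\Im\mu=-\eta$. This gives the extension, and the limit follows by dominated convergence. For $s>0$, the function $\ln|v(x-i/2+is)|^2$ is the Poisson integral of $\phi$ at height $s$. Take $s\to0$ and $s=1$.
\end{proof}

\begin{propn}\label{prop:NLIE}
For every admissible $\de$ and every $\La>0$, equation \eqref{NLIE} has exactly one solution with $\ln Y$ real and bounded. The corresponding $\phi$ satisfies the hypothesis of Lemma \ref{lem:v}.
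\end{propn}

\begin{proof}
Let $a(x)=\La^2/\big(\vt(x+i/2)\vt(x-i/2)\big)$, which is positive on $\R$. We must solve $\phi=F(\phi)$, where $F(\phi)=\ln(1+ae^{K*\phi})$ preserves order. Choose an integer $M\ge1$ with $a(x)\le M^2/(4x^2+4)$, and put
\[
\psi(x)=\sum_{j=1}^M\ln\frac{x^2+(j+M)^2}{x^2+j^2}.
\]
For $b>0$, Poisson's formula shows that convolution with $K$ sends $\ln(x^2+b^2)$ to $\ln(x^2+(b+1)^2)$. So $\psi-K*\psi$ telescopes. With $B=(x^2+(M+1)^2)/(x^2+1)$ we find
\[
e^{\psi-K*\psi}=B\cdot\frac{x^2+(M+1)^2}{x^2+(2M+1)^2}\ge\frac B4,\qquad e^\psi\ge B .
\]
Hence $(e^\psi-1)e^{-K*\psi}\ge\frac B4(1-\frac1B)=\frac{B-1}4\ge a$, that is, $F(\psi)\le\psi$. The iterates $F^n(0)$ therefore increase and stay below $\psi$. Their limit solves $\phi=F(\phi)$ by dominated convergence.

When $f$ is bounded, the derivative of $\ln(1+ae^f)$ in $f$ lies between $0$ and some $c<1$. Since $\int K=1$, two solutions satisfy $\|\ln Y_1-\ln Y_2\|_\infty\le c\,\|\ln Y_1-\ln Y_2\|_\infty$, and so they coincide.

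Finally, $K*\phi$ is bounded and holomorphic in $\Sigma$. Thus $ae^{K*\phi}$ is holomorphic and $O(\mu^{-2N})$ in a strip around $\R$, and it is positive on $\R$. In a thinner strip $\phi=\ln(1+ae^{K*\phi})$ is then holomorphic and $O(\mu^{-2N})$.
\end{proof}

\section{From the NLIE to the quantization conditions}\label{app:QC}

\subsection{The Baxter equation}

\begin{lem}\label{lem:refl}
Let $v$ and $r$ be holomorphic and zero-free on $\Pi$, with $v\to1$ and $\la^Nr\to\La$ at infinity. Assume \eqref{bdry}. For $\Im\la\ge\frac12$ define
\[
t(\la)=\La\,r(\la)+\frac\La{r(\la-i)},\qquad \vt(\la)=\frac{\La\,v(\la)}{r(\la-i)\,v(\la-i)} .
\]
If one of $t,\vt$ is a real polynomial, then both are real monic polynomials of degree $N$, and \eqref{key} holds on $\Sigma$.
\end{lem}

\begin{proof}
If $\Im\la=\frac12$ then $\bar\la=\la-i$, so \eqref{bdry} reads
\[
\frac1{v(\la-i)\,v^*(\la)}=1-r(\la-i)\,r^*(\la).
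\]
Multiplication by $\La/r(\la-i)$ gives \eqref{key} on this line. On $\Sigma$ the functions $vv^*$ and $r+r^*$ are real and holomorphic, the first has no zeros, and they tend to $1$ and $0$ at infinity. Hence, if one of $t,\vt$ is a real polynomial, \eqref{key} continues the other holomorphically to $\Sigma$, with real values on $\R$. By Schwarz reflection it is entire. Both functions are asymptotic to $\la^N$ at infinity, so Liouville's theorem finishes the proof.
\end{proof}

\begin{propn}\label{prop:t}
For admissible $\de$, the function $t_\de$ is a real monic polynomial of degree $N$, and it determines $\de$. The function
\begin{equation}\label{Q}
Q(\la)=\frac{\La^{-i\la}\,e^{-N\pi\la/2}\,v(\la)}{\prod_k\Gamma(1-i(\la-\de_k))}
\end{equation}
has no zeros in $\Pi$ and extends to an entire solution of \eqref{Bax} with $t=t_\de$. Uniformly for bounded $s$,
\begin{equation}\label{Qbound}
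Q(x+is)=O\big(e^{\frac{N\pi}2(|x|-x)}|x|^{-N(s+1/2)}\big),\qquad x\to\pm\infty .
\end{equation}
Moreover, for a constant $C>0$,
\begin{equation}\label{Wr}
W[Q,Q^*]=C\,S,\qquad S(\la)=\prod_{k=1}^N\big(1-e^{2\pi(\de_k-\la)}\big).
\end{equation}
\end{propn}

\begin{proof}
By \eqref{modv} and \eqref{r}, the NLIE is \eqref{bdry}. So Lemma \ref{lem:refl} applies, and $t_\de$ is a real monic polynomial of degree $N$.

If $\tilde r$ comes from a second tuple with the same polynomial, \eqref{t} gives
\[
(r-\tilde r)(\la)=r(\la)\,\tilde r(\la)\,(r-\tilde r)(\la+i).
\]
Iterating, and using $r,\tilde r\to0$, we get $r=\tilde r$. Now $r$ determines $\phi$ by \eqref{bdry} and \eqref{modv}, hence $v$, hence $\vt$.

On $\Pi$ the arguments of the Gamma functions have positive real part, so $Q$ is holomorphic and zero-free there. From $\Gamma(z+1)=z\Gamma(z)$ we get $Q(\la+i)=r(\la)Q(\la)$. By \eqref{t}, $Q$ solves \eqref{Bax} for $\Im\la\ge\frac12$, and solving \eqref{Bax} for $Q(\la-i)$ extends $Q$ to an entire solution. Stirling's formula gives \eqref{Qbound} for $s\ge-\frac12$, and \eqref{Bax} carries it to lower $s$.

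For real $x$, \eqref{bdry} and the reflection formula for $\Gamma$ give
\begin{align*}
W[Q,Q^*](x+i/2)&=|Q(x-i/2)|^2-|Q(x+i/2)|^2\\
&=\Big|\frac{Q(x-i/2)}{v(x-i/2)}\Big|^2=\frac{e^{-N\pi x}}{\La\,\pi^N}\prod_k\cosh\pi(x-\de_k).
\end{align*}
This is a positive multiple of $S(x+i/2)$, which proves \eqref{Wr}.
\end{proof}

\subsection{The quantization conditions}

\begin{thm}[Kozlowski--Teschner]\label{thm:main}
Let $\de$ be admissible and $\La>0$. The Baxter equation \eqref{Bax} with $t=t_\de$ has a physical solution if and only if $\de$ satisfies the quantization conditions \eqref{QC}. The solution is then unique up to a constant factor, and is given by
\begin{equation}\label{y}
y=\frac{Q-\zeta\,Q^*}{S}.
\end{equation}
\end{thm}

\begin{proof}
Since $t_\de$ is real, $Q^*$ also solves \eqref{Bax}. By \eqref{v} and \eqref{Q} we have $Q/Q^*=e^{i\Theta}$ inside $\Sigma$. The zeros of $S$ in $\Sigma$ are the $\de_k$, with their multiplicities. So \eqref{QC} says exactly that \eqref{y} has no pole in $\Sigma$, for some $\zeta$ of modulus one.

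Suppose that this holds. As $S$ is periodic, \eqref{y} is a meromorphic solution of \eqref{Bax}. It obeys \eqref{decay}, by \eqref{Qbound} and $|S(x+is)|\asymp e^{N\pi(|x|-x)}$. By \eqref{Wr} we have $W[y,Q]=\zeta C$ and $W[y,Q^*]=C$. Thus $y\not\equiv0$, and
\[
y(\la)=\frac{y(\la-i)\,Q(\la)-\zeta C}{Q(\la-i)},\qquad
y(\la-i)=\frac{y(\la)\,Q^*(\la-i)+C}{Q^*(\la)} .
\]
The first denominator has no zeros for $\Im\la\ge\frac12$, and the second has none for $\Im\la\le\frac12$. So holomorphy spreads from $\Sigma$ upwards and downwards, and $y$ is physical.

Conversely, let $y$ be physical. The Wronskians $W[y,Q]$ and $W[y,Q^*]$ are entire and have period $i$. By \eqref{decay} and \eqref{Qbound} they grow at most polynomially in $0\le\Im\la\le1$. As functions of $e^{2\pi\la}$ they therefore have removable singularities at $0$ and $\infty$, and are constant. The identity
\[
W[Q,Q^*]\,y=W[y,Q^*]\,Q-W[y,Q]\,Q^*
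\]
now gives $Sy=\alpha Q-\beta Q^*$, with constants that are not both zero. Evaluating at $\de_1$, we see that $\alpha\ne0$ and $\beta/\alpha=e^{i\Theta(\de_1)}=:\zeta$. So $y$ is a multiple of \eqref{y}, with $\zeta$ fixed by $\de$, and \eqref{y} has no poles. Evaluating at the root $\bar\de_1$ gives $\zeta=1/\bar\zeta$, so $|\zeta|=1$.
\end{proof}

\begin{rem}
As $\la\to i\infty$, \eqref{v}--\eqref{t} give
\[
\ln\frac{t_\de(\la)}{\vt(\la)}=\frac i{2\pi}\int_\R\Big\{\frac1{\la-\mu-i/2}-\frac1{\la-\mu+i/2}\Big\}\phi(\mu)\,\dd\mu+O(\la^{-2N}).
\]
Since $\phi=O(\mu^{-2N})$, we may expand up to order $\la^{-N}$. This recovers the conserved quantities, as in the proof of \cite[Proposition 5]{KT}: for $1\le k\le N$,
\begin{equation}\label{Newton}
\sum_j\tau_j^k=\sum_j\de_j^k+k\int_\R\frac{\dd\mu}{2\pi i}\big\{(\mu+i/2)^{k-1}-(\mu-i/2)^{k-1}\big\}\phi(\mu).
\end{equation}
In particular the total momentum is $\hbar\sum\tau_j=\hbar\sum\de_j$.
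\end{rem}

\begin{rem}
Gutzwiller's solution for $t_\de$ has the form \eqref{Q}, with $\tau_k$ in place of $\de_k$ and with a determinant tending to $1$ in place of $v$. By the uniqueness of $r$ shown above, its quotient by $Q$ is periodic. The quotient tends to $1$ as $\Im\la\to+\infty$, because $\sum\tau_j=\sum\de_j$. So it is $Q$. By \eqref{Wr}, our $\de_k$ are then the zeros in $\Sigma$ of Gutzwiller's Wronskian, which is the numerator of the Hill determinant. They are thus the parameters used in \cite{KT}.
\end{rem}

\section{Completeness of the quantization conditions}\label{app:compl}

Throughout this appendix $t$ is an eigenvalue and $y$ is a physical solution. We may take $y$ real, replacing it by $y+y^*$ or $i(y-y^*)$.

\subsection{Zeros of a physical solution}

\begin{lem}\label{lem:zeros}
All zeros of $t$ and $y$ are real. The function $y$ has infinitely many zeros $z_j$, and it is a locally uniformly convergent product of real constants, exponentials $e^{\beta\la}$ with $\beta\in\R$, and the factors $\la-z_j$.
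\end{lem}

\begin{proof}
We first confine the zeros to a horizontal strip. The function
\[
D(\la)=\La^{i\la}e^{N\pi\la/2}\prod_k\Gamma(-i(\la-\tau_k))
\]
satisfies $\La D(\la+i)=t(\la)D(\la)$. It is holomorphic and zero-free for $\Im\la\ge s_0:=1+\max|\tau_k|$. By \eqref{decay} and Stirling's formula, $f=y/D$ is bounded on every horizontal strip in this half-plane. Equation \eqref{Bax} becomes
\[
f(\la+i)-f(\la)=-\frac{\La^2}{t(\la)\,t(\la-i)}\,f(\la-i),
\]
and the coefficient is $O((\Im\la)^{-2})$. So the supremum of $|f|$ over $s_0\le\Im\la\le s_0+n$ grows by a factor $1+O(n^{-2})$ when $n$ increases by one, and $f$ is bounded. It follows that $f(\la+in)$ converges uniformly as $n\to\infty$. The limit is bounded, holomorphic and periodic, hence a constant $\ell$. Writing $\sigma(s)=\sup_{\Im\la\ge s}|f|$, we obtain
\[
|f(\la)-\ell|\le \mathrm{const}\cdot\sigma(s-1)/s\qquad\text{for }\Im\la\ge s\ge s_0+1 .
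\]
If $\ell=0$, then $\sigma$ decays faster than any exponential. The maximum principle for the bounded functions $e^{-ik\la}f$ then gives $|f(\la)|\le\sigma(s_0)e^{-k(\Im\la-s_0)}$ for all $k>0$, so $f=0$, which is false. Hence $\ell\neq0$, and $\Delta:=\sup\{|\Im z|:y(z)=0\}$ is finite.

Since $f$ is bounded, $y$ has order at most one. Hadamard's theorem gives $y=c\,\la^me^{\beta\la}\prod(1-\la/z)e^{\la/z}$, the product running over the nonzero zeros. There are infinitely many zeros, since a polynomial times $e^{\beta\la}$ cannot solve \eqref{Bax}. Grouping conjugate zeros, we write $y$ as a product of real constants, real exponentials, and polynomials $p(\la)=\la-\xi$ or $p(\la)=(\la-\xi)^2+\eta^2$, with $\xi\in\R$ and $0<\eta\le\Delta$.

Now we use de Bruijn's inequality \cite{dB}. Let $\la=x+is$ with $s>0$ and $s^2>\Delta^2-1$. For the two kinds of factor,
\[
|p(\la+i)|^2-|p(\la-i)|^2=4s\qquad\text{or}\qquad 8s\big((x-\xi)^2+s^2+1-\eta^2\big),
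\]
and both are positive. Hence $|y(\la+i)|>|y(\la-i)|$, and \eqref{Bax} gives $t(\la)y(\la)\ne0$. So $\Delta^2\le\max(\Delta^2-1,0)$, which forces $\Delta=0$. The same inequality now shows that $ty$ has no zeros with $s>0$.
\end{proof}

\subsection{A positivity property}

Let $u(\la)=y(\la)/y(\la+i)$. By Lemma \ref{lem:zeros}, $u$ is holomorphic for $\Im\la>-1$ and zero-free for $\Im\la>0$. Looking at each factor, we see that $|u|\le1$ on $\Pi$, with equality on $\partial\Pi$. Equation \eqref{Bax} reads
\begin{equation}\label{uRic}
\frac{t(\la)}\La=\frac1{u(\la)}+u(\la-i),
\end{equation}
so $u(\la+i)\sim\La\la^{-N}$ at infinity in $\Pi$. Consider the series suggested by reduction of order,
\[
G(\la)=\sum_{n\ge0}c_n(\la),\qquad c_n(\la)=\frac{y(\la)\,y(\la+i)}{y(\la+in)\,y(\la+in+i)} .
\]
Here $c_0=1$, and $c_{n+1}/c_n=u(\la+in)u(\la+in+i)=O(|\la+in+i|^{-1})$ on $\Pi$. So the series converges uniformly on $\Pi$, its sum tends to $1$ at infinity, and
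\begin{equation}\label{Grec}
G(\la)=1+u(\la)\,u(\la+i)\,G(\la+i).
\end{equation}
This relation also shows that $G$ is holomorphic for $\Im\la>-1$.

\begin{lem}\label{lem:pos}
We have $\Re G>\frac12$ on $\Pi$.
\end{lem}

\begin{proof}
By the maximum principle it suffices to take $\la=x-i/2$ with $x\in\R$. Then $c_n$ is defined for all $n\in\Z$ and $c_{-n}=\overline{c_n}$, so $2\Re G-1=\sum_{n\in\Z}c_n$. A factor $\la-z_j$ of $y$ contributes to $c_n$ the factor
\[
\frac{b^2+\frac14}{(b+in)^2+\frac14}=\int_0^{2\pi}e^{-in\theta}k_b(\theta)\,\dd\theta,\qquad
k_b(\theta)=\frac{2(b^2+\frac14)}{1+e^{-2\pi b}}\;e^{-b\theta}\sin\frac\theta2,
\]
where $b=x-z_j$. The function $k_b$ is a continuous probability density on the circle, positive except at one point. A factor $e^{\beta\la}$ contributes $e^{-2i\beta n}$, the Fourier coefficient of a point mass.

Products of Fourier coefficients correspond to convolutions, and the probability measures on the circle form a weakly compact set. Setting aside two zeros of $y$, we conclude that the $c_n$ are the Fourier coefficients of $k_b*k_{b'}*\nu$, for some probability measure $\nu$. This function is continuous and strictly positive. Its value at $0$ is $\frac1{2\pi}\sum_{n\in\Z}c_n$.
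\end{proof}

\subsection{The NLIE from the Baxter equation}

\begin{thm}\label{thm:compl}
Every eigenvalue $t$ equals $t_\de$ for exactly one admissible $\de$, and the $\de_k$ are real and distinct. Consequently $\de\mapsto t_\de$ is a bijection from the admissible solutions of \eqref{QC} onto the set of eigenvalues.
\end{thm}

\begin{proof}
Define $r(\la)=u(\la+i)G(\la+i)/G(\la)$. By Lemma \ref{lem:pos}, $r$ is holomorphic and zero-free on $\Pi$, and $\la^Nr\to\La$. By \eqref{Grec},
\begin{equation}\label{rG}
r(\la)=\frac1{u(\la)}\Big(1-\frac1{G(\la)}\Big),\qquad \frac1{r(\la-i)}=\frac1{u(\la)G(\la)}+u(\la-i).
\end{equation}
Adding these and using \eqref{uRic} gives $t(\la)=\La r(\la)+\La/r(\la-i)$. On $\partial\Pi$ we have $|r|=|G-1|/|G|<1$, by Lemma \ref{lem:pos}. So we may put
\[
\phi(\mu)=-\ln\big(1-r(\mu-i/2)\,r^*(\mu+i/2)\big).
\]
The relation $r(\la)=\La/(t(\la+i)-\La r(\la+i))$ shows that $r$ is holomorphic and $O(\la^{-N})$ in a half-plane slightly larger than $\Pi$. Hence Lemma \ref{lem:v} applies to $\phi$, and the resulting $v$ satisfies \eqref{bdry}.

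Lemma \ref{lem:refl} now yields a real monic polynomial $\vt$ of degree $N$ for which \eqref{r} holds. It has no zeros with $\Im\la\ge\frac12$, so its roots form an admissible tuple $\de$. By \eqref{modv}, condition \eqref{bdry} is the NLIE for this $\de$. Thus $t=t_\de$. The tuple is unique by Proposition \ref{prop:t}, and the bijection follows from Theorem \ref{thm:main}.

It remains to locate the $\de_k$. For real $x$ let $\chi(x)=\arg y(x+i)$. Then
\[
\chi'(x)=-\sum_j\frac1{(x-z_j)^2+1}<0,\qquad t(x)\,y(x)=2\La\,|y(x+i)|\cos\chi(x).
\]
So the $N$ real roots of $t$ are simple, and between two consecutive ones there is a point $x$ with $\chi(x)\in\pi\Z$. At such a point $u(x)$ is real and $t(x)=2\La/u(x)\ne0$. By \eqref{key} and \eqref{rG},
\[
\vt(x)=|v(x)|^2\,t(x)\,\Re\frac1{G(x)} .
\]
By Lemma \ref{lem:pos}, $\vt$ has the sign of $t$ at these $N-1$ points. It also has the sign of $t$ near $\pm\infty$. Hence it changes sign $N$ times.
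\end{proof}

\section{Two examples}\label{app:ex}

\subsection{The width of the strip in condition (ii)}\label{app:strip}

Fix any admissible $\de$. For a polynomial $p$ put $w(\la)=p(e^{2\pi\la})\exp(\cosh2\pi\la)$, and let
\[
h(\mu)=\frac{w(\mu+i/2)}{Q(\mu+i/2)\,Q(\mu-i/2)},\qquad R(\la)=\int_\R\frac{h(\mu)\,\dd\mu}{1+e^{2\pi(\la-\mu)}},\quad|\Im\la|<\tfrac12 .
\]
In a strip around $\R$, the function $h$ is holomorphic and decays faster than any exponential. Moving the contour extends $R$ to $\Sigma$, and gives $R(\la-i)-R(\la)=ih(\la-i/2)$ for $\Im\la=\frac12$. This relation extends $R$ to $\Pi$. The function $y=QR$ has the periodic Wronskian $W[y,Q]=iw$. So it solves \eqref{Bax} with $t=t_\de$, and extends to an entire solution.

Impose the $N+1$ linear conditions $\int h(\mu)e^{-2\pi k\mu}\dd\mu=0$, $0\le k\le N$, on $p$. Then, uniformly on $\Sigma$, $R$ is $O(e^{-2\pi x})$ as $x=\Re\la\to+\infty$ and $O(e^{2\pi(N+1)x})$ as $x\to-\infty$. Hence $y$ satisfies \eqref{decay} on $\Sigma$. A bound on $\Sigma$ alone thus allows infinitely many independent entire solutions, whether or not \eqref{QC} holds.

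\subsection{A polynomial that does not come from the NLIE}

The last assertion of \cite[Proposition 4]{KT} is that every real monic polynomial with roots in $|\Im\la|<\frac12$ is some $t_\de$. Take $N=2$ and $\La\ge4$, and suppose that $t_\de(\la)=\la^2$. By \eqref{Newton}, $\de_2=-\de_1$ and $\int\phi=-2\pi\de_1^2$. So $\de_1$ is imaginary and $\int\phi<\pi/2$. But then $|\vt(\mu+i/2)|\le\mu^2+1$. Since $Y\ge1$, this gives $\phi\ge\ln5$ on $[-1,1]$, a contradiction. This is why Theorem \ref{thm:compl} uses the physical solution, and not only the position of the roots of $t$.

\begin{thebibliography}{99}

\bibitem{An} D. An, \emph{Complete set of eigenfunctions of the quantum Toda chain}, Lett. Math. Phys. \textbf{87} (2009), 209--223.

\bibitem{BKP} O. Babelon, K. K. Kozlowski and V. Pasquier, \emph{Solution of Baxter equation for the $q$-Toda and Toda$_2$ chains by NLIE}, SciPost Phys. \textbf{5} (2018), 035.

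\bibitem{BBRT} J. Baerman, G. Bonori, G. Ravazzini and J. Teschner, \emph{Solving Heun's equation through a non-linear integral equation}, arXiv:2612.11899.

\bibitem{BRT} J. Baerman, G. Ravazzini and J. Teschner, \emph{Higher-rank Mathieu opers, Toda chain, and analytic Langlands correspondence}, arXiv:2512.18744.

\bibitem{dB} N. G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. \textbf{17} (1950), 197--226.

\bibitem{FKS} A. Fring, C. Korff and B. J. Schulz, \emph{The ultraviolet behaviour of integrable QFTs, affine Toda field theory}, Nucl. Phys. B \textbf{549} (1999), 579--612.

\bibitem{Gu} M. C. Gutzwiller, \emph{The quantum mechanical Toda lattice, I and II}, Ann. Phys. \textbf{124} (1980), 347--381, and \textbf{133} (1981), 304--331.

\bibitem{KL} S. Kharchev and D. Lebedev, \emph{Integral representation for the eigenfunctions of quantum periodic Toda chain}, Lett. Math. Phys. \textbf{50} (1999), 53--77.

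\bibitem{KT} K. K. Kozlowski and J. Teschner, \emph{TBA for the Toda chain}, arXiv:1006.2906.

\bibitem{NS} N. A. Nekrasov and S. L. Shatashvili, \emph{Quantization of integrable systems and four dimensional gauge theories}, arXiv:0908.4052.

\bibitem{PG} V. Pasquier and M. Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A \textbf{25} (1992), 5243--5252.

\bibitem{Sch} I. J. Schoenberg, \emph{On P\'olya frequency functions I}, J. Analyse Math. \textbf{1} (1951), 331--374.

\bibitem{Sk} E. K. Sklyanin, \emph{The quantum Toda chain}, Lecture Notes in Phys. \textbf{226} (1985), 196--233.

\bibitem{YY} C. N. Yang and C. P. Yang, \emph{Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction}, J. Math. Phys. \textbf{10} (1969), 1115--1122.

\end{thebibliography}

\end{document}
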